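\documentclass[pre,onecolumn,amsmath,amsfonts,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\bar e}

\begin{document}

\title{Three classes of driving and the fluctuation relation for currents in closed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fluctuation relation for currents to a third class of protocols, which move barriers and energies together and can pump a current. On 3-connected networks, we prove that a set of controls obeys the relation under all periodic protocols if and only if it lies in this class or in one of the two known ones.
\end{abstract}

\maketitle

{\it Introduction}. In a nonequilibrium steady state, currents obey a fluctuation relation that involves nothing but particle counts and cycle affinities \cite{steady}. Periodic driving generally destroys it \cite{harris}. Sinitsyn, Akimov and Chernyak \cite{sac} found that this fluctuation relation for currents (FRC) survives at any driving speed if only barriers, or only energies, are modulated. Ren, Chernyak and Sinitsyn \cite{ren} connected the two cases by a duality on rings and carried them over to one-dimensional diffusion. Relations for general periodic driving are also known, but they involve a dual model \cite{ren} or further observables, such as work or time-resolved currents \cite{ray,bertini,mandaiya}. At detailed balance, neither case of Ref.~\cite{sac} can produce a mean current \cite{nopump}. The FRC has therefore been regarded as inapplicable to molecular pumps \cite{ray}.

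Here we prove the FRC for a third class of protocols, defined on arbitrary networks, which contains working pumps. We then prove that on 3-connected networks there is no fourth class. This converse needs neither detailed balance nor generic rates, and its connectivity assumption cannot be lowered to 2-connectivity.

{\it Model}. A particle jumps on a connected graph $X$ with $N$ nodes. Parallel links are allowed, and self-loops are not. Each link gives two opposite arcs, $e$ and $\be$. The arc $e$ leads from the node $e^-$ to the node $e^+$ and has a rate $k_e>0$. We call $X$ {\it $n$-connected} if $N>n$ and $X$ stays connected after the removal of fewer than $n$ nodes. For example, complete graphs with $N\ge4$ and the graphs of convex polyhedra are 3-connected. Paths and cycles do not repeat nodes.

A {\it control set} ${\cal K}$ is any set of rate vectors with the same affinity $\sum_{e\in C}\ln(k_e/k_{\be})$ on each cycle $C$. A protocol is a piecewise continuous function ${\bm k}(t)\in{\cal K}$ of period $\tau$, and its backward version is ${\bm k}(\tau-t)$. We fix any ${\bm k}^0\in{\cal K}$ and write
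\begin{equation}
k_e=k^0_e\,x_e,\qquad F_e=\ln(k^0_e/k^0_{\be}),\qquad
(Lg)_i=\sum_{e:\,e^-=i}k^0_e\,(g_{e^+}-g_i).
\end{equation}
We call $x$ the {\it modulation}. The operator $L$ generates the evolution of observables $g$ at the reference rates. A real solution of $L\psi=-\mu\psi$ with $\mu>0$ is a {\it relaxation mode} of rate $\mu$. At detailed balance there are $N-1$ independent modes.

For real counting parameters $\chi_e=-\chi_{\be}$, the twisted master operator and the evolution operator are
\begin{equation}
H_\chi[x]=\sum_e k^0_e x_e\left(e^{\chi_e}|e^+\rangle\langle e^-|-|e^-\rangle\langle e^-|\right),\qquad
U_\chi=\hat T\exp\int_0^\tau H_\chi[x(t)]\,dt .
\end{equation}
The largest eigenvalue of the positive matrix $U_\chi$ is $e^{\omega_\chi}$. The Legendre transform of $\omega_\chi$ gives the large deviation function ${\cal S}({\bm J})$ of the conserved currents per period, whose distribution after $n$ periods behaves as $e^{n{\cal S}({\bm J})}$. With $f$ and $b$ marking the forward and backward protocols, the FRC has the equivalent forms
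\begin{equation}
{\cal S}^f({\bm J})-{\cal S}^b(-{\bm J})={\bm F}\cdot{\bm J},\qquad
\omega^f_\chi=\omega^b_{-\chi-F}\ \ \text{for all }\chi .
\label{frc}
\end{equation}
The scalar product counts each link once.

{\it Fluctuation relation for currents and its converse}. Consider control sets whose modulations all have one of the following forms.

(i) $x_e=x_{\be}$. Only barriers are driven.

(ii) $x_e=g_{e^-}$. Only energies are driven.

(iii) $x_e=g_{e^+}$ with $g=\bar g+\psi>0$. Here $\bar g$ is the same at all nodes, and $L\psi=-\mu\psi$ with a fixed $\mu>0$. Both $\bar g$ and $\psi$ may depend on time.

The first two cases are those of Ref.~\cite{sac}. In case (iii), each rate is multiplied by a factor attached to the destination of the jump. Since $g_j=(g_ig_j)/g_i$, this changes a barrier factor and an energy factor simultaneously. Such a modulation has the form (i) or (ii) only if $g$ is constant, or if $X$ is bipartite and $g$ is constant on each side. Mean currents for destination-dependent rates were studied by Martirosyan \cite{martirosyan}, who found a no-pumping theorem for time-symmetric driving.

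We prove four statements.

{\bf (A)} {\it On any connected graph, every protocol of case (iii) obeys the FRC.} The relation also has an exact finite-time form. Let $R({\bm J})$ be the probability that a particle, started at a uniformly chosen node, is at its starting node at time $\tau$ and has produced the net link counts ${\bm J}$. Then
\begin{equation}
R^f({\bm J})=e^{{\bm F}\cdot{\bm J}}R^b(-{\bm J}).
\label{finite}
\end{equation}

{\bf (B)} {\it Every 2-connected graph has a protocol of case (iii) that satisfies detailed balance at all times and pumps a nonzero mean current through every link.}

{\bf (C)} {\it Let $X$ be 3-connected. Suppose that the FRC holds for every protocol in ${\cal K}$ whose period consists of at most six strokes with constant rates. Then ${\cal K}$ belongs to case (i), (ii) or (iii), and hence every protocol in ${\cal K}$ obeys the FRC.}

{\bf (D)} {\it Every ring with $N\ge4$ nodes has a control set outside cases (i)--(iii) in which all protocols obey the FRC.}

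{\it Operator derivation of case (iii)}. Let $H^\sharp_\chi[x]$ be the transpose of $H_{-\chi-F}[x]$. Because $k^0_{\be}e^{F_e}=k^0_e$,
\begin{equation}
H^\sharp_\chi[x]=\sum_e k^0_e\left(x_{\be}\,e^{\chi_e}|e^+\rangle\langle e^-|-x_e|e^-\rangle\langle e^-|\right).
\end{equation}
Transposition reverses the time ordering, so the transpose of $U^b_{-\chi-F}$ is $U^\sharp_\chi=\hat T\exp\int_0^\tau H^\sharp_\chi[x(t)]\,dt$, with the forward protocol $x(t)$. The FRC says that $U_\chi$ and $U^\sharp_\chi$ have the same largest eigenvalue. From now on we drop the index $\chi$ and put $A=H[1]=H^\sharp[1]$.

Let $x_e=g_{e^+}$ and $G=\diag(g)$. The escape rate from $i$ equals $g_i$ times the reference escape rate, plus $(Lg)_i$. Hence
\begin{equation}
H[x]=GA-\diag(Lg),\qquad H^\sharp[x]=AG-\diag(Lg).
\label{dest}
\end{equation}
In case (iii) we have $Lg=-\mu(g-\bar g)$, and the operators factorize:
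\begin{equation}
H=G(t)M-\mu\bar g(t),\qquad H^\sharp=MG(t)-\mu\bar g(t),\qquad M=A+\mu .
\label{factor}
\end{equation}
They are superpartners with a time-independent intertwiner, $MH=H^\sharp M$. An exchange of factors is also the mechanism used for case (ii) in Ref.~\cite{sac}, there between the spaces of nodes and links.

The scalar term in Eq.~(\ref{factor}) multiplies $U$ and $U^\sharp$ by the same number. The remaining Dyson series have equal traces term by term, since
\begin{equation}
\tr\left[G(t_n)M\cdots G(t_1)M\right]=\tr\left[MG(t_n)\cdots MG(t_1)\right].
\end{equation}
This applies to any number of periods. All powers of $U$ and $U^\sharp$ therefore have equal traces, so their spectra coincide and the FRC holds. Moreover, $\tr U_\chi=N\sum_{\bm J}R({\bm J})e^{\chi\cdot{\bm J}}$. Comparing coefficients gives Eq.~(\ref{finite}), which proves (A).

{\it Pumped currents}. Let ${\bm k}^0$ obey detailed balance with respect to the distribution $\rho^0$, and take $\bar g=1$. For populations $\rho_i=\rho^0_ih_i$, Eq.~(\ref{factor}) at $\chi=0$ gives $\dot h=G(L+\mu)h-\mu h$. If $h-1$ is a mode of rate $\mu$, then $(L+\mu)h=\mu$, and the equation reduces to
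\begin{equation}
\dot h=\mu(g-h).
\end{equation}
The periodic solution of the reduced equation keeps $h-1$ in this space of modes, so it is the periodic state of the network. The current on an arc $e$ from $i$ to $j$ is $\rho^0_ik^0_e(h_ig_j-h_jg_i)$. Substituting $g=h+\dot h/\mu$, we find its integral over a period:
\begin{equation}
\langle J_e\rangle=\frac{\rho^0_ik^0_e}{\mu}\oint(h_i\,dh_j-h_j\,dh_i).
\label{area}
\end{equation}
For $\psi(t)={\rm Re}(\Psi e^{-\ii\Omega t})$, with $\Omega>0$ and a complex solution of $L\Psi=-\mu\Psi$, this becomes
\begin{equation}
\langle J_e\rangle=\frac{2\pi\mu}{\mu^2+\Omega^2}\,\rho^0_ik^0_e\,{\rm Im}(\Psi_i^*\Psi_j).
\label{pump}
\end{equation}

Now let $X$ be 2-connected, with adjacent nodes $a$ and $b$. Its nodes can be ordered so that $b$ is first, $a$ is last, and every other node has both an earlier and a later neighbor \cite{st}. Direct the links between $a$ and $b$ toward $b$, and all other links toward their later end. Every resulting arc lies on a directed cycle, so there is a conserved current $I_e$ that is positive on all these arcs.

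Put $\theta_b=0$ and $\theta_a=4\pi/3$, and give the other nodes increasing phases in $(\pi/3,\pi)$. The numbers $c_e=c_{\be}=I_e/\sin(\theta_{e^+}-\theta_{e^-})$ are then positive. Conservation of $I$ makes $d_i=\sum_{e^-=i}c_e e^{\ii(\theta_{e^+}-\theta_i)}$ real. Thus the real symmetric matrix $K=\sum_ec_e|e^+\rangle\langle e^-|-\diag(d)$ annihilates the vector $e^{\ii\theta}$. The largest eigenvalue $\mu$ of $K$ is simple and has a positive unit eigenvector $\nu$, so $\mu>0$.

Choose $k^0_e=c_e\nu_{e^+}/\nu_{e^-}$. These rates obey detailed balance with $\rho^0_i=\nu_i^2$, and $L=\diag(\nu)^{-1}(K-\mu)\diag(\nu)$. Hence $\Psi_i=\epsilon e^{\ii\theta_i}/\nu_i$ solves $L\Psi=-\mu\Psi$, and $g>0$ for $0<\epsilon<\min_i\nu_i$. Equation~(\ref{pump}) gives $\langle J_e\rangle=2\pi\mu\epsilon^2I_e/(\mu^2+\Omega^2)$, which proves (B).

{\it Reduction to random walks}. We now assume the hypotheses of (C). Let ${\cal V}$ be the real linear span of the modulations in ${\cal K}$. It contains $x=1$. Let $\lambda$ be the Perron eigenvalue of $A$, with eigenvectors normalized by $\langle l|r\rangle=1$, and write $\langle W\rangle=\langle l|W|r\rangle$. Consider the protocol with
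\begin{equation}
U=e^{t_0A}W,\qquad W=e^{t_1H[x']}e^{t_2A}e^{t_3H[x'']}e^{t_4A}e^{t_5H[x''']}.
\end{equation}
As $t_0\to\infty$, we have $e^{t_0(A-\lambda)}\to|r\rangle\langle l|$, so the largest eigenvalue of $e^{-\lambda t_0}U$ tends to $\langle W\rangle$. (A long stroke is used similarly for work statistics in Ref.~\cite{mandaiya}.) By the FRC, $\langle W\rangle$ does not change when each $H$ is replaced by $H^\sharp$. Derivatives at $t_1=\dots=t_5=0$ give identities that are multilinear in the modulations and thus extend to ${\cal V}$. For $x\in{\cal V}$, $B=H[x]$, $B^\sharp=H^\sharp[x]$ and $m,n\ge0$, we obtain
\begin{equation}
\langle B\rangle=\langle B^\sharp\rangle,\qquad
\langle BA^mB\rangle=\langle B^\sharp A^mB^\sharp\rangle,\qquad
\langle BA^mBA^nB\rangle=\langle B^\sharp A^mB^\sharp A^nB^\sharp\rangle .
\label{words}
\end{equation}

Take a strongly connected set $\Gamma$ of arcs that contains no pair $e,\be$, and a discrete-time walk on it with transition probabilities $P_e>0$. Choose $\chi$ so that $k^0_ee^{\chi_e}=\Lambda P_e$ for $e\in\Gamma$, and put $\chi=0$ on the links not used by $\Gamma$. As $\Lambda\to\infty$,
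\begin{equation}
A/\Lambda\to P=\sum_{e\in\Gamma}P_e|e^+\rangle\langle e^-|.
\label{limit}
\end{equation}
The limits of $B/\Lambda$ and $B^\sharp/\Lambda$ have the same form, with extra factors $x_e$ and $x_{\be}$. The eigenvalue $1$ of $P$ is algebraically simple, so $|r\rangle\langle l|$ converges to its spectral projector. The brackets therefore become expectations $\E$ for the stationary walk, whose successive arcs we denote by $e_0,e_1,\dots$. Equation~(\ref{words}) gives
\begin{equation}
\E\prod_{n\in{\cal N}}x_{e_n}=\E\prod_{n\in{\cal N}}x_{\be_n}
\label{moments}
\end{equation}
for every set ${\cal N}$ of at most three distinct times.

We use two kinds of $\Gamma$: directed cycles and {\it thetas}. A theta consists of three internally disjoint paths $\Pi_1,\Pi_2,\Pi_3$ between nodes $a\ne b$. The walk goes from $a$ to $b$ along $\Pi_3$, which has $m$ links. It returns along $\Pi_1$ with probability $p_1=p$, or along $\Pi_2$ with probability $p_2=1-p$. Up to a common normalization, the stationary weight of a sequence of consecutive arcs is a product with one factor $p_i$ for each return trip that it meets.

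A sequence of $m+2$ arcs meets two return trips only if it is $({\rm in}_i,\Pi_3,{\rm out}_j)$. Here ${\rm in}_i$ is the arc of $\Pi_i$ that enters $a$, and ${\rm out}_j$ is the arc of $\Pi_j$ that leaves $b$. If $\E f(e_0,\dots,e_{m+1})=0$ for all $0<p<1$, the coefficient of $p^2$ in the unnormalized expectation must vanish. This gives the {\it theta rule}
\begin{equation}
\sum_{i,j=1}^2(-1)^{i+j}f({\rm in}_i,\Pi_3,{\rm out}_j)=0 .
\label{theta}
\end{equation}
Terms of $f$ that omit $e_0$ or $e_{m+1}$ do not contribute to this sum.

{\it A collinearity lemma}. In this section $X$ is 3-connected and has no parallel links. We need two consequences of Menger's theorem and the fan lemma \cite{graph}. The first is a form of the linkage theorem \cite{pym}.

(G1) {\it Given nodes $a\ne b$, two links at $a$ and two links at $b$, there is a family of at least three internally disjoint $a$--$b$ paths that uses all the given links.}

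Since $X-a$ is 2-connected, the two links at $a$ begin two internally disjoint paths to $b$. Enlarge this pair to a family of maximum size $\kappa\ge3$ by augmenting paths. An augmenting path does not return to $a$, so both links remain in use. Construct a second maximum family in the same way from $b$. Subdivide the link $ab$ if it is present. There is then a set of $\kappa$ nodes separating $a$ from $b$, and every path of either family meets it exactly once. Joining the first family on the side of $a$ to the second on the side of $b$ proves (G1).

(G2) {\it Any three links at a node $a$ belong to a subdivision of the complete graph $K_4$ in which $a$ is a branch node.}

Let $n_1,n_2,n_3$ be the other ends of the links, and take a cycle through $n_1$ and $n_2$ in $X-a$. If it contains $n_3$, we are done. Otherwise, two paths in $X-a$ that share only $n_3$ join $n_3$ to distinct nodes of the cycle. If one of them ends outside $\{n_1,n_2\}$, it completes the subdivision. If they end at $n_1$ and $n_2$, they give a cycle through all three nodes, and we are again done.

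{\bf Lemma.} {\it Assign a vector $y(e)\in\mathbb{R}^2$ to each arc, and let $\wedge$ denote the determinant of two vectors. Suppose that, on all cycles and thetas,
\begin{equation}
\E\left[y(\be_0)\wedge y(e_n)\right]=0,\qquad n\ge1 .
\label{hyp}
\end{equation}
Then there is a vector $(c_1,c_2)\neq0$ such that $c_1y_1(e)+c_2y_2(e)$ depends only on $e^-$.}

To prove this, consider a theta. Let $u_i$ and $w_i$ be the values of $y$ on the arcs that leave $a$ and $b$, respectively, along $\Pi_i$. Let $s_i$ be the sum of $y(\be)\wedge y(e')$ over consecutive arcs $e,e'$ of $\Pi_i$, traversed from $a$ to $b$. Reversing the path changes the sign of $s_i$. For the cycle that leaves $a$ along $\Pi_j$ and returns along $\Pi_i$, Eq.~(\ref{hyp}) with $n=1$ reads $s_j-s_i+u_i\wedge u_j-w_i\wedge w_j=0$. Summing over $(i,j)=(1,2),(2,3),(3,1)$ gives
\begin{equation}
[u_1,u_2,u_3]=[w_1,w_2,w_3],\qquad
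[u_1,u_2,u_3]\equiv u_1\wedge u_2+u_2\wedge u_3+u_3\wedge u_1 .
\label{tri}
\end{equation}
The square bracket is twice the signed area of a triangle.

In a subdivision of $K_4$ with branch nodes $a,b,c,d$, let $\Delta(a,b,c,d)$ be this bracket for the arcs that leave $a$ toward $b,c,d$. By Eq.~(\ref{tri}), $\Delta$ is symmetric in its first two arguments. It is antisymmetric in the second and third. The product of these two transpositions has order three, so $\Delta=-\Delta=0$. By (G2), the vectors $y(e)$ on the arcs leaving any one node lie on an affine line.

Call a node {\it flat} if these vectors all coincide. Let $a$ and $b$ be distinct nonflat nodes. By (G1), they are joined by at least three internally disjoint paths for which neither the $u_i$ nor the $w_i$ are all equal. Some pair of paths differs in both $u$ and $w$. Indeed, suppose $u_i\ne u_j$ but $w_i=w_j$. Take $k$ with $w_k\ne w_i$; then $u_k$ differs from $u_i$ or from $u_j$. Use this pair as $\Pi_1,\Pi_2$, and another path of the family as $\Pi_3$. The theta rule, applied to Eq.~(\ref{hyp}) with $n=m+1$, gives
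\begin{equation}
(u_1-u_2)\wedge(w_1-w_2)=0 .
\end{equation}
The lines at all nonflat nodes are thus parallel, and we take $(c_1,c_2)$ normal to them. This proves the lemma.

{\it Allowed forms of the modulation}. We show that each $x\in{\cal V}$ has one of the forms
\begin{equation}
x_e=x_{\be},\qquad x_e=g_{e^-},\qquad x_e=g_{e^+}.
\label{forms}
\end{equation}
By Eq.~(\ref{moments}), $x_e-x_{\be}$ sums to zero on every cycle. Hence $x_e-x_{\be}=\phi_{e^-}-\phi_{e^+}$ for some function $\phi$ on the nodes. A constant $\phi$ gives the first form, so assume that $\phi$ is not constant.

Put $y(e)=(x_e,x_{\be})$. Then Eq.~(\ref{hyp}) is the two-time case of Eq.~(\ref{moments}). In a theta, write $u_1-u_2=(O_a,I_a)$ and $w_1-w_2=(O_b,I_b)$. Apply the theta rule to Eq.~(\ref{moments}) with the times $\{0,m+1\}$ and $\{0,n,m+1\}$, where $1\le n\le m$. It gives $I_aO_b=O_aI_b$, and $I_ax_eO_b=O_ax_{\be}I_b$ for every arc $e$ of $\Pi_3$. Therefore
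\begin{equation}
I_aO_b\ne0\quad\Longrightarrow\quad\phi\ \text{is constant along}\ \Pi_3 .
\label{third}
\end{equation}

Suppose that $x$ differs by $\delta\ne0$ on two parallel arcs from $a$ to $b$. It then differs by $\delta$ on their reverses too. Taking these links as $\Pi_1,\Pi_2$ gives $I_aO_b=\delta^2$. Every other node lies on an $a$--$b$ path, so Eq.~(\ref{third}) would make $\phi$ constant. Thus $x$ agrees on parallel arcs, and we may keep one link from each parallel set.

The lemma now gives $c_1x_e+c_2x_{\be}=\eta_{e^-}$ for some function $\eta$. If $c_1c_2=0$, or if all nodes are flat, $x$ has the second or third form. It remains to exclude the possibility that $c_1c_2\ne0$ and some node is not flat. In this situation, every nonzero difference $u_1-u_2$ or $w_1-w_2$ has two nonzero components. Applying Eq.~(\ref{third}) to the theta from the end of the proof of the lemma, we find that {\it any two nonflat nodes are joined by a path on which $\phi$ is constant.}

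First let $c_1+c_2=0$. Then $x_e-x_{\be}$ depends only on $e^-$. Being antisymmetric, it has the same modulus on all links, and this modulus is nonzero. So $\phi$ changes across every link, and there is only one nonflat node $a$. The sum $x_e+x_{\be}$ is the same on all links at a flat node. As $X-a$ is connected, this sum is the same on all links of $X$. Then $a$ is flat, a contradiction.

Otherwise, normalize $c_1+c_2=1$. Subtracting the relations for $e$ and $\be$ gives $\eta=(c_1-c_2)\phi+{\rm const}$, whence
\begin{equation}
x_e={\rm const}+c_1\phi_{e^-}-c_2\phi_{e^+}.
\label{xphi}
\end{equation}
A node is flat exactly when $\phi$ is constant on its neighbors. Shift $\phi$ so that it vanishes at the nonflat nodes. Consider the nodes that have $\phi\ne0$ and also have a neighbor with $\phi\ne0$. Such a node is flat, so all its neighbors have the same two properties. Since $X$ is connected and $\phi$ vanishes somewhere, no such node exists. Thus $\phi_{e^-}\phi_{e^+}=0$ on every arc.

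Along a cycle of length $\ell$, write the values of $\phi$ as a periodic sequence $\phi_n$. Let $m_1$ and $m_2$ be the means of $\phi_n$ and $\phi_n^2$, and set
\begin{equation}
C(n_1,n_2,n_3)=\frac1\ell\sum_{n=1}^{\ell}\prod_{q=1}^3(\phi_{n+n_q}-m_1).
\end{equation}
Let $S_q$ shift the argument $n_q$ by one. Then $S_1S_2S_3C=C$. On a cycle, Eq.~(\ref{moments}) holds at coinciding times too, because any time can be shifted by $\ell$. The centered third moments of $x_{e_n}$ and $x_{\be_n}$ are therefore equal. By Eq.~(\ref{xphi}), this means
\begin{equation}
0=\Big[\prod_q(c_1-c_2S_q)-\prod_q(c_1S_q-c_2)\Big]C=c_1c_2\prod_q(1-S_q)\,C .
\end{equation}
The function $C$ has zero mean in each argument, and $1-S_q$ is invertible on such functions. Hence $C=0$. In particular, since $\phi_n\phi_{n+1}=0$,
\begin{equation}
0=C(0,0,1)=m_1(2m_1^2-m_2).
\end{equation}
At most half of the $\phi_n$ are nonzero, so the Cauchy--Schwarz inequality gives $2m_1^2\le m_2$. Its equality case leaves two possibilities: {\it on each cycle, either $\phi$ sums to zero, or it alternates between zero and a single nonzero value.}

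Take a nonflat node $a$, with neighbors $b$ and $b'$ such that $\phi_b\ne0$ and $\phi_{b'}\ne\phi_b$. By (G1), there is a theta in which $\Pi_3$ is the link $ab$ and $\Pi_1$ contains the link $ab'$. Let $\Phi_i$ be the sum of $\phi$ over the interior of $\Pi_i$. Both cycles containing $\Pi_1$ pass through $a$, $b'$ and $b$, so they do not alternate. Hence $\Phi_1+\phi_b=0$ and $\Phi_1+\Phi_2+\phi_b=0$, which give $\Phi_2=0$. The cycle $\Pi_2\cup\Pi_3$ then has the nonzero sum $\phi_b$ and must alternate. But it has more than two nodes, so the value $\phi_b$ would occur on it at least twice. This contradiction proves Eq.~(\ref{forms}).

Each of the three forms defines a linear space. A real vector space is not a finite union of proper subspaces, so all of ${\cal V}$ has one form. The first two forms are cases (i) and (ii).

{\it Necessity of a relaxation mode}. Suppose that ${\cal V}$ consists of modulations $x_e=g_{e^+}$, with $g$ in a linear space ${\cal G}$ that contains the constants. Let ${\cal G}_0$ be the space of functions that are constant on the neighbors of each node. If $X$ is not bipartite, these are the constants. If $X$ is bipartite, ${\cal G}_0$ is spanned by $1$ and the function $\sigma$ that equals $\pm1$ on the two sides. When ${\cal G}\subset{\cal G}_0$, we are in case (ii). Otherwise, take $g\in{\cal G}\setminus{\cal G}_0$, and put $v=-Lg$ and $V=\diag(v)$.

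By Eq.~(\ref{dest}), $B=GA+V$ and $B^\sharp=AG+V$. Define $D_m=\langle GA^mV\rangle-\langle VA^mG\rangle$. The second identity in Eq.~(\ref{words}) reduces to $D_{m+1}=\lambda D_m$. Since $D_0=0$, all $D_m$ vanish. In the limit (\ref{limit}), this gives Eq.~(\ref{hyp}) for $y(e)=(g_{e^+},v_{e^+})$. Apply the lemma, keeping one link from each parallel set. It gives $c_1g+c_2v\in{\cal G}_0$, where $c_2\ne0$ because $g\notin{\cal G}_0$. Thus
\begin{equation}
v=\mu g+\beta+\gamma\sigma
\label{vg}
\end{equation}
for some real $\mu,\beta,\gamma$. The last term is present only if $X$ is bipartite.

Suppose that $\gamma\ne0$. With $M=A+\mu$ and $\hat\sigma=\diag(\sigma)$, we have $B=GM+\beta+\gamma\hat\sigma$ and $B^\sharp=MG+\beta+\gamma\hat\sigma$. Insert these into the third identity in Eq.~(\ref{words}). The terms without $\gamma$ cancel exactly, because $M$ intertwines them and $\lambda+\mu\ne0$ for large $\Lambda$. Divide the remainder by $\gamma\Lambda^{m+n+2}$ and let $\Lambda\to\infty$. Only terms with one factor $\hat\sigma$ and two factors $M$ survive:
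\begin{eqnarray}
&&\langle\hat\sigma P^mGP^{n+1}G\rangle+\langle GP^{m+1}\hat\sigma P^nG\rangle+\langle GP^{m+1}GP^{n+1}\hat\sigma\rangle\nonumber\\
&&\qquad=\langle\hat\sigma P^{m+1}GP^{n+1}G\rangle+\langle GP^m\hat\sigma P^{n+1}G\rangle+\langle GP^{m+1}GP^n\hat\sigma\rangle .
\end{eqnarray}
The brackets now refer to the stationary walk. Since $\hat\sigma P=-P\hat\sigma$, the right side is minus the left side, and both vanish. Setting $n=1$, we obtain
\begin{equation}
Q_{m+2}+Q_{m+1}-Q_2=0,\qquad Q_k=\langle\hat\sigma GP^kG\rangle .
\end{equation}

The correlation $Q_k$ involves $k$ consecutive arcs. On a theta whose path $\Pi_3$ has $m$ links, only $Q_{m+2}$ contributes to the theta rule. Let $a_i$ and $b_i$ be the neighbors of $a$ and $b$ on $\Pi_i$. As $\sigma_{b_1}=\sigma_{b_2}$, the rule gives
\begin{equation}
(g_{a_1}-g_{a_2})(g_{b_1}-g_{b_2})=0 .
\end{equation}
By (G1) and the choice of paths made in the lemma, there is at most one node $a$ on whose neighbors $g$ is not constant. Any two neighbors of $a$ are joined in $X-a$ by a path of even length, along which $g$ repeats every two steps. So $g$ is constant on the neighbors of $a$ as well. This contradicts $g\notin{\cal G}_0$, and therefore $\gamma=0$.

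By Eq.~(\ref{vg}), the vectors $1$, $g$ and $Lg$ are linearly dependent for $g\in{\cal G}\setminus{\cal G}_0$, and by continuity for all $g\in{\cal G}$. Modulo constants, every nonzero element of ${\cal G}$ is thus an eigenvector of $L$. This forces a common eigenvalue $-\mu$, so $Lg+\mu g$ is constant for each $g\in{\cal G}$. If $\mu=0$, averaging over the stationary distribution gives $Lg=0$. Then $g$ is constant, contrary to ${\cal G}\not\subset{\cal G}_0$. Hence $\mu\ne0$, and $g=\bar g+\psi$ with $L\psi=-\mu\psi$. Nonzero real eigenvalues of $L$ are negative, so $\mu>0$. This is case (iii), and (C) is proved.

{\it Higher-order supersymmetry on rings}. Take a ring with nodes $j\in\mathbb{Z}_N$, $N\ge4$, and unit reference rates. Fix an integer $r$ with $0\le r<N$, put $\zeta=e^{2\pi\ii/N}$, and let
\begin{equation}
k_{j\to j+1}=f_j,\qquad k_{j+1\to j}=f_{j+r},\qquad f_j=1+u\zeta^j+u^*\zeta^{-j},\qquad|u|<1/2 .
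\end{equation}
The control is the complex number $u(t)$, and the affinity is always zero. For $u\ne0$, the three forms (\ref{forms}) require $r=0$, $r=1$ and $r=N-1$, respectively. We show that the FRC holds for every $r$.

A constant diagonal similarity transformation makes the counting parameter take the same value $\chi$ on all arcs $j\to j+1$. Let $Y|j\rangle=e^\chi|j+1\rangle$ and $Z|j\rangle=\zeta^j|j\rangle$, so that $ZY=\zeta YZ$ and $A=Y+Y^{-1}-2$. Then $H=A+uH_++u^*H_-$, and likewise for $H^\sharp$, where
\begin{equation}
H_+=Y^{-1}(Y-1)(Y-\zeta^{r-1})Z,\qquad
H^\sharp_+=\zeta^rY^{-1}(Y-\zeta^{-1})(Y-\zeta^{-r})Z .
\end{equation}
The operators $H_-$ and $H_-^\sharp$ are obtained by inverting $\zeta$ and $Z$. Define
\begin{equation}
s(Y)=\prod_{q=0}^{r-1}\Big(A+2-2\cos\frac{2\pi q}{N}\Big)=Y^{-r}\prod_{q=0}^{r-1}(Y-\zeta^q)(Y-\zeta^{-q}).
\end{equation}
Comparing factors, we see that
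\begin{equation}
(Y-1)(Y-\zeta^{r-1})\,s(\zeta Y)=\zeta^r(Y-\zeta^{-1})(Y-\zeta^{-r})\,s(Y).
\end{equation}
This says that $H_+s(Y)=s(Y)H^\sharp_+$. The same holds for $H_-$, because $s$ is unchanged when $\zeta$ is inverted. Thus $Hs(Y)=s(Y)H^\sharp$ at all times. The intertwiner has degree $r$ in $A$, in analogy with higher-derivative supersymmetry in quantum mechanics \cite{andrianov}.

For $\chi\ne0$, no eigenvalue of $Y$ lies on the unit circle. Then $s(Y)$ is invertible, and $U$ is similar to $U^\sharp$. The FRC extends to $\chi=0$ by continuity. The values $2\le r\le N-2$ prove (D).

{\it Discussion}. On a 3-connected network, a modulation compatible with the FRC can be attached to the link, to the origin of the jump, or to its destination. In the last case it must follow relaxation modes of a single rate. The FRC is therefore compatible with pumping, but only under a definite spectral condition. Indeed, the integral (\ref{area}) vanishes when the space of modes is one-dimensional, and cases (i) and (ii) never pump \cite{nopump}. At detailed balance, a control set on a 3-connected network can thus both obey the FRC and pump only if a relaxation rate is degenerate.

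Statement (C) concerns the joint statistics of all conserved currents under all protocols in a control set. It does not exclude symmetries of a selected current or of an isolated protocol. For networks that can be separated by one or two nodes, the rings show that further classes exist, and their full classification remains open.

\end{document}
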